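\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\hW}{\widehat{W}}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Pair correlation and the trapezoidal rule]{Pair correlation for primitive Dirichlet $L$-functions and the trapezoidal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis (GRH), Chandee, Lee, Liu and Radziwi\l\l{} evaluated the pair correlation function of the zeros of primitive Dirichlet $L$-functions for $|\alpha|<2$, and deduced that at least $11/12$ of these zeros are simple. We give a short proof of their theorem. Apart from the explicit formula and the prime number theorem under GRH, it uses only elementary real analysis. The off-diagonal main term appears as the endpoint correction in the trapezoidal rule. The proof also gives an explicit error term in a slightly longer range.
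\end{abstract}

\maketitle

\section{Introduction}

The pair correlation method of Montgomery \cite{Mon} turns mean value estimates for sums over primes into information about the multiplicities of zeros. \"Ozl\"uk \cite{Oz} showed that, on averaging over all characters to moduli of size $Q$, one can handle sums of length $Q^{2-\epsilon}$. Chandee, Lee, Liu and Radziwi\l\l{} \cite{CLLR} achieved the same for primitive characters, by means of the asymptotic large sieve of Conrey, Iwaniec and Soundararajan \cite{CIS}.

Their theorem is the arithmetic input for the later bounds on simple zeros in this family \cite{CGL,Xu}, which have reached $93.5\%$. The extensions of it known to us \cite{CL,BC} are again proved with the asymptotic large sieve. The purpose of this paper is to give a shorter and more elementary proof. We assume GRH throughout.

Fix a real Lipschitz function $\Phi\not\equiv0$ with compact support in $(0,\infty)$, whose Mellin transform $\hP(s)=\int_0^\infty\Phi(x)x^{s-1}\,dx$ satisfies $\hP(it)\ll(1+|t|)^{-2}$. This includes the smooth functions of \cite{CLLR}. Fix also a real smooth function $W$ with compact support in $(1,2)$ and $\hW(1)\neq0$. Put
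$$
I=\frac1{2\pi}\int_{\R}|\hP(it)|^2\,dt=\int_0^\infty\Phi(x)^2\,\frac{dx}{x},
\qquad
N_\Phi(Q)=\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}\ \sum_{\gamma_\chi}|\hP(i\gamma_\chi)|^2 .
$$
The star restricts to primitive characters, and $\frac12+i\gamma_\chi$ runs over the non-trivial zeros of $L(s,\chi)$ with multiplicity. The following is \cite[Theorem 1]{CLLR}.

\begin{theorem}\label{thm:simple}
Assume GRH. If $W\ge0$ and $\hP(it)=(\sin t/t)^2$, then as $Q\to\infty$
$$
\frac1{N_\Phi(Q)}\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}\ \sum_{\gamma_\chi\ \mathrm{simple}}|\hP(i\gamma_\chi)|^2\ge\frac{11}{12}+o(1).
$$
\end{theorem}

It follows from the main theorem, which concerns the pair correlation function
$$
F_\Phi(Q^\alpha;W)=\frac1{N_\Phi(Q)}\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}\bigg|\sum_{\gamma_\chi}\hP(i\gamma_\chi)Q^{i\alpha\gamma_\chi}\bigg|^2 .
$$

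\begin{theorem}\label{thm:main}
Assume GRH. Put $f(\alpha)=\min(|\alpha|,1)$ and
$$
\FF(\alpha)=f(\alpha)+I^{-1}\Phi(Q^{-\alpha})^2\log Q .
$$
For large $Q$, and uniformly for $Q^{|\alpha|}\le Q^2(\log Q)^{-12}$, we have
$$
F_\Phi(Q^\alpha;W)=\FF(\alpha)+O\Bigg(\sqrt{\frac{\FF(\alpha)}{\log Q}}+\frac1{\log Q}\Bigg).
$$
\end{theorem}

The range contains $|\alpha|\le2-\epsilon$ once $Q$ is large, and the right-hand side is $(1+o(1))\FF(\alpha)$ whenever $\FF(\alpha)\log Q\to\infty$. We thus recover \cite[Theorem 2]{CLLR}, with two small corrections. The statement there omits the term $1/\log Q$, and it has $\Phi(Q^{-|\alpha|})$ in place of $\Phi(Q^{-\alpha})$. These points matter only when $\alpha\ll1/\log Q$, and we show in Section \ref{sec:discussion} that both corrections are necessary.

The explicit formula reduces Theorem \ref{thm:main} to a mean value estimate over primes. Let $\varphi^*(q)$ be the number of primitive characters modulo $q$, and write
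$$
a_p=\frac{\Phi(p/X)\log p}{\sqrt p},\qquad P(\chi)=\sum_pa_p\chi(p),\qquad A(Q)=\sum_qW(q/Q)\frac{\varphi^*(q)}{\varphi(q)} .
$$

\begin{proposition}\label{prop:main}
Assume GRH. Uniformly for $1\le X\le Q^2$,
$$
S:=\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}|P(\chi)|^2
=I\,A(Q)\log\min(X,Q)+O\big(Q+\sqrt X\,(\log Q)^6\big).
$$
\end{proposition}

This corresponds to \cite[Proposition 1]{CLLR}. For $X\le Q^{2-\epsilon}$, a version with error $O(Q)$ is given in \cite[Corollary 1.4]{BC}.

Our proof has two steps. We first show that the variance of the $a_p$ in residue classes modulo $n$ is $I\log\min(X,n)$ on average, even when $n$ is restricted to the multiples of a given integer. Here we use Hooley's switch to the complementary divisor \cite{H1,H2}, which also underlies the asymptotic large sieve, and we read off the main term from the trapezoidal rule. We then subtract this average \emph{before} applying M\"obius inversion to pass to primitive characters. The M\"obius sum then contains only error terms, and the triangle inequality finishes the proof. Sections \ref{sec:discussion} and \ref{sec:BDH} compare this with earlier work.

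\section{Lemmas}

From now on $Q$ is large, $\LL=\log Q$ and $1\le X\le Q^2$. The letters $p$ and $r$ denote primes, and $\log^+y=\max(0,\log y)$. The functions $\Phi$ and $W$ are extended by zero to $\R$, and implied constants may depend on them. We fix $b$ such that $\Phi$ is supported in $(0,b)$.

We quote three classical facts. The first is Weil's explicit formula \cite[Theorem 12.13]{MV}. If $G$ is Lipschitz and compactly supported on $\R$, and $\chi$ is primitive modulo $q>1$ with $\chi(-1)=(-1)^\kappa$, $\kappa\in\{0,1\}$, then
\begin{multline}\label{eq:weil}
\sum_{\gamma_\chi}\int_\R G(u)e^{i\gamma_\chi u}\,du
=G(0)\Big(\log\frac q\pi+\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac\kappa2\Big)\Big)\\
-\sum_{n\ge1}\frac{\Lambda(n)}{\sqrt n}\big(\chi(n)G(\log n)+\overline\chi(n)G(-\log n)\big)\\
+\int_0^\infty\frac{e^{-(1/2+\kappa)u}}{1-e^{-2u}}\big(2G(0)-G(u)-G(-u)\big)\,du ,
\end{multline}
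the zeros being summed in order of $|\gamma_\chi|$. The second is the prime number theorem under GRH \cite[Theorem 13.7]{MV}. For every character $\chi$ modulo $n$ and every $x>0$,
\begin{equation}\label{eq:pnt}
\vartheta(x,\chi):=\sum_{p\le x}\chi(p)\log p=E(\chi)x+O\big(\sqrt x\,\log^2(n(x+2))\big),
\end{equation}
where $E(\chi)$ is $1$ for the principal character and $0$ otherwise. The third is the pair of elementary estimates (see \cite[\S2.1]{MV})
\begin{equation}\label{eq:phi}
\sum_{k\le y}\frac{\mu^2(k)}{\varphi(k)}=\log^+y+O(1),\qquad\sum_{k\le y}\frac1{\varphi(k)}\ll1+\log^+y\qquad(y>0).
\end{equation}

The first lemma is the standard passage from zeros to primes. It is not needed for Proposition \ref{prop:main}.

\begin{lemma}\label{lem:zeros}
For $\chi$ primitive modulo $q\in[Q,2Q]$,
\begin{equation}\label{eq:Z}
Z(\chi):=\sum_{\gamma_\chi}\hP(i\gamma_\chi)X^{i\gamma_\chi}=\Phi(1/X)\LL-P(\chi)+O(1).
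\end{equation}
Moreover $N_\Phi(Q)=IA(Q)\LL+O(Q)$ and $A(Q)\sim Q\,\hW(1)\prod_p(1-p^{-2}-p^{-3})$.
\end{lemma}

\begin{proof}
Take $G(u)=\Phi(e^u/X)$ in \eqref{eq:weil}. Its supremum and Lipschitz constant do not depend on $X$, so the last integral is $O(1)$. Also $G(-\log n)=0$ unless $n\ll1$. Squares of primes contribute $\ll\sum_{p\asymp\sqrt X}(\log p)/p\ll1$, and higher powers contribute $O(1)$. This gives \eqref{eq:Z}. The choice $G(u)=\int_\R\Phi(e^{u+v})\Phi(e^v)\,dv$ gives $\sum_{\gamma_\chi}|\hP(i\gamma_\chi)|^2=I\LL+O(1)$, and hence the formula for $N_\Phi(Q)$.

Finally, $\varphi^*(q)/\varphi(q)=\sum_{n\mid q}\nu(n)$, where $\nu$ is multiplicative with $\nu(p)=-\frac1{p-1}$, $\nu(p^2)=\frac1{p(p-1)}$ and $\nu(p^j)=0$ for $j\ge3$. By dominated convergence,
\[
\frac{A(Q)}Q=\sum_n\frac{\nu(n)}n\cdot\frac nQ\sum_mW\Big(\frac{mn}Q\Big)\longrightarrow\hW(1)\sum_n\frac{\nu(n)}n=\hW(1)\prod_p\Big(1-\frac1{p^2}-\frac1{p^3}\Big).\qedhere
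\]
\end{proof}

Next we count pairs of congruent primes. Put $\Phi_0(x)=\Phi(x)/\sqrt x$, extended by zero, and
$$
g(u)=\int_\R\Phi_0(y+u)\Phi_0(y)\,dy .
$$
Then $g$ is even, it is supported in $(-b,b)$, and $g(0)=I$. Its derivative $g'(u)=\int_\R\Phi_0'(y)\Phi_0(y-u)\,dy$ is Lipschitz.

\begin{lemma}\label{lem:pairs}
Let $\eta$ be a fixed smooth function with compact support in $\R$. For integers $1\le n\ll Q$ and for $0<H\ll X$,
$$
\sum_{p\equiv r\bmod n}a_pa_r\,\eta\Big(\frac{p-r}H\Big)=\frac H{\varphi(n)}\int_\R\eta(t)\,g\Big(\frac{tH}X\Big)dt+O\bigg(\Big(\frac XH+\frac{\sqrt X}{\varphi(n)}\Big)\LL^4\bigg).
$$
\end{lemma}

\begin{proof}
The summand is $K(p,r)\log p\log r$, where
$$
K(x,y)=\frac1X\Phi_0\Big(\frac xX\Big)\Phi_0\Big(\frac yX\Big)\eta\Big(\frac{x-y}H\Big).
$$
This function is $O(1/X)$, and it is supported on a set of area $O(XH)$ on which $x,y\asymp X$. Differentiating once in either variable costs a factor $O(1/H)$. Hence
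$$
\iint\big(|K_x|+|K_y|\big)\,dx\,dy\ll1,\qquad\iint|K_{xy}|\,dx\,dy\ll1/H .
$$
Only first derivatives of $\Phi_0$ occur here, so the Lipschitz condition suffices.

If $p\equiv r\bmod n$ and $(pr,n)>1$, then $p=r$ divides $n$. Such terms contribute $O(\LL)$. By orthogonality and the identity $K(p,r)=\int_p^\infty\int_r^\infty K_{xy}\,dy\,dx$, the other terms give
$$
\frac1{\varphi(n)}\sum_{\chi\bmod n}\iint\vartheta(x,\chi)\,\vartheta(y,\overline\chi)\,K_{xy}(x,y)\,dx\,dy .
$$
Insert \eqref{eq:pnt} in both factors. For each $\chi$, the product of the two error terms contributes $O(X\LL^4/H)$ to the integral. The remaining terms occur only for the principal character. In the two mixed terms we integrate the linear factor by parts, which replaces $K_{xy}$ by $K_y$ or $K_x$, so they are $O(\sqrt X\LL^2)$. The last term is
\[
\iint xy\,K_{xy}\,dx\,dy=\iint K\,dx\,dy=H\int_\R\eta(t)\,g(tH/X)\,dt.\qedhere
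\]
\end{proof}

The logarithm in the following lemma is the source of the corner of $f$ at $\alpha=1$.

\begin{lemma}\label{lem:trap}
For each integer $\ell\ge1$ there is a constant $C_\ell$ with the following property. If $h$ is even and compactly supported, with Lipschitz derivative, then for all $Y>0$
$$
2\sum_{n\ge1}\frac{\ell n}{\varphi(\ell n)}\,h\Big(\frac nY\Big)=C_\ell\,Y\int_\R h-h(0)\log^+Y+O_h(\log2\ell).
$$
\end{lemma}

\begin{proof}
For $\delta>0$ put $R(\delta)=\sum_{m\neq0}h(m\delta)-\delta^{-1}\int_\R h$. Trivially $R(\delta)\ll1/\delta$. For $\delta\le1$ the trapezoidal rule $\delta\sum_{m\in\mathbb Z}h(m\delta)=\int_\R h+O(\delta^2)$ gives $R(\delta)=-h(0)+O(\delta)$. In particular $R$ is bounded.

We have $\ell n/\varphi(\ell n)=\sum_{k\mid\ell n}\mu^2(k)/\varphi(k)$, and $k\mid\ell n$ exactly when $k_1:=k/(k,\ell)$ divides $n$. The left-hand side in the lemma therefore equals
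$$
\bigg(\sum_k\frac{\mu^2(k)}{k_1\varphi(k)}\bigg)Y\int_\R h+\sum_k\frac{\mu^2(k)}{\varphi(k)}R\Big(\frac{k_1}Y\Big).
$$
Since $k/\ell\le k_1\le k$, the first series converges, and we call it $C_\ell$. In the second,
$$
R\Big(\frac{k_1}Y\Big)=\begin{cases}-h(0)+O(k/Y)&\text{if }k\le Y,\\ O(1)&\text{if }Y<k\le\ell Y,\\ O(\ell Y/k)&\text{if }k>\ell Y.\end{cases}
$$
By \eqref{eq:phi}, the weights $\mu^2(k)/\varphi(k)$ sum to $\log^+Y+O(1)$ over $k\le Y$, and to $O(1)$ over any dyadic interval. So the three ranges contribute $-h(0)\log^+Y+O(1)$, $O(\log2\ell)$ and $O(1)$ respectively.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

Put $M=X\int_\R g$ and
$$
V(n)=\sum_{p\equiv r\bmod n}a_pa_r-\frac M{\varphi(n)} .
$$
We shall show that, for every integer $\ell\ge1$ and every real $D\ge\frac12$ with $\ell D\le Q$,
\begin{equation}\label{eq:key}
\sum_dW\Big(\frac dD\Big)\big(V(\ell d)-I\log\min(X,\ell D)\big)\ll D\log2\ell+\sqrt X\LL^5 .
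\end{equation}

Lemma \ref{lem:pairs}, with $H=X$ and with $\eta=1$ on $[-b,b]$, gives $V(\ell d)\ll(1+\sqrt X/\varphi(d))\LL^4$ for $d\le2D$. By \eqref{eq:phi}, this proves \eqref{eq:key} when $D\le\sqrt X$. We may therefore suppose that $D>\sqrt X$, so that
$$
Y:=\frac X{\ell D}<\sqrt X<D .
$$
Write $\sum_dW(d/D)V(\ell d)=T_1+T_2-T_3$, where the three parts come from the terms $p=r$, the terms $p\ne r$, and the term $M/\varphi(\ell d)$.

\subsection{The diagonal term $T_1$}
By \eqref{eq:pnt} with $n=1$ and partial summation,
$$
\sum_pa_p^2=\int_0^\infty\Phi(x/X)^2\,\frac{\log x}x\,dx+O(1)=I\log X+O(1).
$$
Since $\sum_dW(d/D)=\hW(1)D+O(1)$, we get
\begin{equation}\label{eq:T1}
T_1=I\,\hW(1)D\log X+O(D+\LL).
\end{equation}

\subsection{The non-diagonal term $T_2$}
By symmetry we may take $p>r$ and double. Write $p-r=\ell dm$, and sum over $m$ in place of $d$. As $p-r<bX$ and $d>D$, we have $m\le bY$, and so
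$$
T_2=2\sum_{m\le bY}\ \sum_{p\equiv r\bmod\ell m}a_pa_r\,W\Big(\frac{p-r}{\ell mD}\Big).
$$
The support of $W$ enforces $p>r$ here. Apply Lemma \ref{lem:pairs} with $\eta=W$, $n=\ell m\le bQ$ and $H=\ell mD=mX/Y\le bX$. The errors add up to
$$
\ll\LL^4\sum_{m\le bY}\Big(\frac Ym+\frac{\sqrt X}{\varphi(m)}\Big)\ll\sqrt X\LL^5 .
$$
In the main terms the condition $m\le bY$ is implied by the supports of $g$ and $W$, so they add up to
$$
D\int_1^2W(t)\cdot2\sum_{m\ge1}\frac{\ell m}{\varphi(\ell m)}\,g\Big(\frac{mt}Y\Big)\,dt .
$$
Now use Lemma \ref{lem:trap} with $h=g$ and with $Y/t$ in place of $Y$. Since $DY\int_\R g=M/\ell$ and $g(0)=I$, we obtain
\begin{equation}\label{eq:T2}
T_2=\frac{C_\ell M}\ell\hW(0)-I\,\hW(1)D\log^+Y+O\big(D\log2\ell+\sqrt X\LL^5\big).
\end{equation}

\subsection{The mean term $T_3$}
Use Lemma \ref{lem:trap} again, this time with $h(t)=W(|t|)/|t|$, which vanishes near $0$. Since $M/(\ell D)\ll Y<D$,
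\begin{equation}\label{eq:T3}
T_3=\frac M{\ell D}\sum_{d\ge1}\frac{\ell d}{\varphi(\ell d)}\,h\Big(\frac dD\Big)=\frac{C_\ell M}\ell\hW(0)+O(D\log2\ell).
\end{equation}
The terms containing $C_\ell$ cancel in $T_2-T_3$, and $\log X-\log^+Y=\log\min(X,\ell D)$. Hence \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:T3} prove \eqref{eq:key}.

\subsection{Conclusion of the proof}
For a function $v$ on the positive integers, define
$$
\mathcal M(v)=\sum_q\frac{W(q/Q)}{\varphi(q)}\sum_{cd=q}\mu(c)\varphi(d)\,v(d).
$$
Then $\mathcal M(1)=A(Q)$, and $\mathcal M(1/\varphi)=0$ because only $q>1$ occurs. Orthogonality of characters and M\"obius inversion give
$$
S=\sum_q\frac{W(q/Q)}{\varphi(q)}\sum_{cd=q}\mu(c)\varphi(d)\sum_{\substack{p\equiv r\bmod d\\(pr,q)=1}}a_pa_r .
$$

We drop the condition $(pr,q)=1$. The added terms with $p=r$ contribute
$$
\sum_pa_p^2\sum_{q\equiv0\bmod p}W(q/Q)\frac{\varphi^*(q)}{\varphi(q)}\ll Q\sum_p\frac{(\log p)^2}{p^2}\ll Q .
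$$
Consider the added terms with $p\neq r$, for given $q$ and $d$. One of the two primes divides $q$, which allows at most $\tau(q)$ choices, $\tau$ being the divisor function. The other differs from it by a non-zero multiple of $d$, which allows $O(X/d)$ choices. As $a_pa_r\ll\LL^2/X$, each $q$ contributes $\ll\tau(q)^2\LL^2/\varphi(q)\ll1$. Thus $S=\mathcal M(V)+O(Q)$, that is,
\begin{equation}\label{eq:SM}
S-IA(Q)\log\min(X,Q)=\mathcal M(v)+O(Q),\qquad v(n):=V(n)-I\log\min(X,Q).
\end{equation}

The identity $\varphi(d)/\varphi(cd)=\varphi(c)^{-1}\sum_{\ell\mid(c,d)}\mu(\ell)/\ell$, which is also used in \cite{CLLR}, gives
$$
\mathcal M(v)=\sum_{c\le2Q}\frac{\mu(c)}{\varphi(c)}\sum_{\ell\mid c}\frac{\mu(\ell)}\ell\sum_dW\Big(\frac dD\Big)v(\ell d),\qquad D=\frac Q{c\ell}.
$$
The sum over $d$ is empty unless $D\ge\frac12$, and $\log\min(X,\ell D)=\log\min(X,Q)+O(\log c)$. Therefore \eqref{eq:key} yields
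$$
\mathcal M(v)\ll\sum_{c\le2Q}w_c\Big(\frac{Q\log2c}c+\sqrt X\LL^5\Big),\qquad w_c=\frac1{\varphi(c)}\sum_{\ell\mid c}\frac1\ell .
$$
Here $w_c\ll c^{-1/2}$, and $\sum_{c\le2Q}w_c\le\sum_\ell\frac1{\ell\varphi(\ell)}\sum_{m\le2Q}\frac1{\varphi(m)}\ll\LL$. So $\mathcal M(v)\ll Q+\sqrt X\LL^6$, and the proposition follows from \eqref{eq:SM}. \qed

\section{Proof of Theorem \ref{thm:main}}

Replacing $\Phi(x)$ by $\Phi(1/x)$ and $\alpha$ by $-\alpha$ conjugates the sum over zeros in $F_\Phi(Q^\alpha;W)$, and changes neither $N_\Phi(Q)$ nor $\FF(\alpha)$. We may therefore assume $\alpha\ge0$. Put $X=Q^\alpha$ and $\beta=\Phi(1/X)$. Since $X\le Q^2\LL^{-12}$, Proposition \ref{prop:main} reads
$$
S=IA(Q)f(\alpha)\LL+O(Q).
$$
If $\beta\ne0$, then $X\ll1$ and so $P(\chi)\ll1$. Hence in all cases \eqref{eq:Z} gives
$$
|Z(\chi)|^2=\beta^2\LL^2+|P(\chi)|^2+O\big(1+|\beta|\LL+|P(\chi)|\big).
$$
By the Cauchy--Schwarz inequality, and Proposition \ref{prop:main} for a smooth majorant of $|W|$,
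$$
\sum_q\frac{|W(q/Q)|}{\varphi(q)}\sumstar_{\chi\bmod q}|P(\chi)|\ll Q\sqrt{1+f(\alpha)\LL}.
$$
Both $\beta^2\LL^2$ and $f(\alpha)\LL$ are $O(\FF(\alpha)\LL)$. It follows that
$$
\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}|Z(\chi)|^2=IA(Q)\LL\,\FF(\alpha)+O\big(Q+Q\sqrt{\FF(\alpha)\LL}\,\big).
$$
By Lemma \ref{lem:zeros}, $N_\Phi(Q)=IA(Q)\LL\,(1+O(1/\LL))$ and $|A(Q)|\asymp Q$. Dividing by $N_\Phi(Q)$ gives the theorem, apart from an extra error $O(\FF(\alpha)/\LL)$. This is admissible because $\FF(\alpha)\ll\LL$. \qed

\section{Proof of Theorem \ref{thm:simple}}

This deduction is Montgomery's \cite{Mon}, as adapted in \cite{Oz,CLLR}. The function in the theorem is $\Phi(x)=\max(0,\frac12-\frac14|\log x|)$, which satisfies our hypotheses. Fix $1<\lambda<2$ and put $\omega(\alpha)=\lambda^{-2}\max(0,\lambda-|\alpha|)$, so that
$$
\int_\R\omega(\alpha)e^{i\alpha u}\,d\alpha=\Big(\frac{\sin(\lambda u/2)}{\lambda u/2}\Big)^2 .
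$$
Expand the square in $F_\Phi$ and integrate against $\omega$. Every pair of zeros contributes a non-negative amount, because $W\geq0$ and $\hP(it)\ge0$. Keeping only the pairs with equal ordinates, and writing $m(\gamma_\chi)$ for the multiplicity, we get
$$
\frac1{N_\Phi(Q)}\sum_q\frac{W(q/Q)}{\varphi(q)}\sumstar_{\chi\bmod q}\ \sum_{\gamma_\chi}m(\gamma_\chi)\hP(i\gamma_\chi)^2\le\int_\R\omega(\alpha)F_\Phi(Q^\alpha;W)\,d\alpha .
$$
We have
$$
\int_\R\omega(\alpha)f(\alpha)\,d\alpha=1-\frac1\lambda+\frac1{3\lambda^2},\qquad
\frac{\LL}I\int_\R\omega(\alpha)\Phi(Q^{-\alpha})^2\,d\alpha\longrightarrow\omega(0)=\frac1\lambda .
$$
The error in Theorem \ref{thm:main} contributes $O(\LL^{-1/2})$, by the Cauchy--Schwarz inequality. So the right-hand side above is $1+1/(3\lambda^2)+o(1)$. The indicator function of the simple zeros is at least $2-m(\gamma_\chi)$, and their proportion is therefore at least $1-1/(3\lambda^2)+o(1)$. Let $\lambda\to2$. \qed

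\section{Discussion of the earlier proof}\label{sec:discussion}

In \cite{CLLR} the M\"obius variable $c$ is cut at a parameter $C$, and the off-diagonal terms are divided into four sums. For $c\le C$, the primes $p$ and $r$ are separated by an integral representation of $|p-r|^{-s}$. This leads to a double contour integral involving Gamma factors and several Euler products. The residue at a simple pole is shown to cancel a term of size $X$ from the range $c>C$. The residue at a double pole gives the off-diagonal main term, whose Euler product is then identified with the one from the diagonal.

We keep the complementary divisor from that argument, but none of these steps. The estimate \eqref{eq:key} has the same form for every $c$, so no cancellation between different values of $c$ is needed. Partial summation separates $p$ and $r$, and the trapezoidal rule replaces the residue calculations. The constant $C_\ell$ is never evaluated. The arithmetic factor enters only once, as $\mathcal M(1)=A(Q)$, so there are no Euler products to compare.

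It remains to justify the two corrections mentioned in the introduction. As stated in the arXiv version of \cite{CLLR}, Theorem 2 asserts that uniformly for $|\alpha|\le2-\epsilon$
\begin{equation}\label{eq:printed}
F_\Phi(Q^\alpha;W)=(1+o(1))\big(f(\alpha)+I^{-1}\Phi(Q^{-|\alpha|})^2\LL\big)+O\big(\Phi(Q^{-|\alpha|})\sqrt{f(\alpha)\LL}\,\big).
\end{equation}
Take $W\ge0$, and a smooth $\Phi\ge0$ supported in $(1,2)$ with $\Phi(3/2)>0$. The right-hand side of \eqref{eq:printed} is then $(1+o(1))f(\alpha)$. At $\alpha=0$ it vanishes, whereas \eqref{eq:weil} gives
$$
\sum_{\gamma_\chi}\hP(i\gamma_\chi)=-\int_0^\infty\frac{e^{-(1/2+\kappa)u}}{1-e^{-2u}}\,\Phi(e^u)\,du .
$$
This is a non-zero number depending only on the parity of $\chi$, so $F_\Phi(1;W)\asymp1/\LL$. Thus the term $1/\log Q$ cannot be omitted. At $Q^\alpha=2/3$ the right-hand side of \eqref{eq:printed} tends to $0$, whereas $F_\Phi(Q^\alpha;W)\asymp\LL$ by Theorem \ref{thm:main}. Thus $\Phi(Q^{-\alpha})$ is the correct factor. The second point does not arise if $\alpha\ge0$ or if $\Phi(x)=\Phi(1/x)$, and neither point affects the application to simple zeros.

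\section{Proposition \ref{prop:main} and the Barban--Davenport--Halberstam theorem}\label{sec:BDH}

Since $M=X\hP(\frac12)^2$ approximates $(\sum_pa_p)^2$, the quantity $V(n)$ is a smoothed variance of the primes in residue classes modulo $n$. For $\ell=1$, the estimate \eqref{eq:key} is a smoothed and less precise form of Hooley's asymptotic formula in the Barban--Davenport--Halberstam theorem under GRH \cite{H2}. We have not used that result, but our proof of \eqref{eq:key} follows the plan of \cite{H1,H2}: switch divisors, apply the prime number theorem to the small modulus, and evaluate a weighted sum of $1/\varphi$.

Lemma \ref{lem:trap} is a smoothed version, uniform in $\ell$, of the known secondary term $-\frac12\log x$ in $\sum_{n\le x}n/\varphi(n)$; see \cite{Sit}. Harper \cite{Har} has given an elementary treatment of such variances for general sequences, which also avoids contour integration and sets the analogues of $T_2$ and $T_3$ against each other. What we add is the observation that the crude uniformity in $\ell$ in \eqref{eq:key} is easy to obtain, and that it is all one needs to pass to primitive characters.

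\end{document}
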